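# Synthetic-flux programming of hyperchaos order up to its maximum in dissipative optomechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

**A recent numerical study of one cavity coupled to two mechanical resonators reported up to four positive Lyapunov exponents, with a count modulated by a synthetic-flux phase $\theta$. We prove that the same equations support five, and that five is the maximum. We also prove that the dependence on flux can be prescribed. Assign any orders between zero and five to finitely many phases in $[0,\pi]$. Then a single periodic laser drive realizes all of them, for almost every initial condition in a common trapping region. The orders persist under small changes of the parameters and the drive. With $N$ resonators the maximum is $2N+1$, and it is attained at arbitrarily weak coupling. Attaining it requires unequal optical and mechanical damping and the absence of a dark mode. The results concern the noise-free mean-field equations, and we do not bound the power or bandwidth of the drive.**

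## 1. Introduction

The order of a hyperchaotic motion is its number of positive Lyapunov exponents. In optomechanics, order two was found numerically for a single resonator with quadratic coupling [1]. Phase-dependent phonon hopping between two resonators was shown to influence the onset of chaos [2,3]. For that system, Mbokop Tchounda *et al.* [4] reported orders up to four, the largest optomechanical count we know of. Their count is a finite-time estimate, and at its maximum it varies between three and four with the initial condition and the positivity threshold.

Here we determine which orders the model of Ref. [4] can sustain when the periodic drive may be chosen freely. The main result, Theorem 3, makes three advances:

- (a) It raises the order from four to the optimal value five, and to $2N+1$ for $N$ resonators.
- (b) It holds in the infinite-time limit, without a threshold, for almost every initial condition in a prescribed ball.
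- (c) It prescribes the order independently at finitely many flux values, with one drive and with every other parameter fixed.

Three questions organize the proof. Which stroboscopic maps can the laser generate? Can one waveform generate different maps at different fluxes? Can a volume-contracting map have a robust attractor that expands all directions but one? Theorem 1 answers the first two and Theorem 2 answers the third.

## 2. Model and conventions

The cavity amplitude $\alpha\in\mathbb C$ and the mechanical amplitudes $\beta\in\mathbb C^N$, $N\ge1$, obey

$$
\dot\alpha=\Big(i\Delta-\frac\kappa2+iq\Big)\alpha+E(t),\qquad
\dot\beta=-\Big(ih+\frac\gamma2\Big)\beta+ig|\alpha|^2,\qquad
q=2\operatorname{Re}(g^\dagger\beta).\tag{1}
$$

Here $\kappa,\gamma>0$, $\Delta\in\mathbb R$, $g\in\mathbb R^N$, and $h$ is Hermitian and positive definite. The model of Ref. [4] is the case $N=2$ with

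$$
h_\theta=\begin{pmatrix}\omega_1&Je^{i\theta}\\ Je^{-i\theta}&\omega_2\end{pmatrix}.\tag{2}
$$

The real dimension is $n=2N+2$, and the divergence is $-\sigma$ with $\sigma=\kappa+N\gamma$. Solutions exist for all times, because $|\alpha|$ obeys a linear differential inequality and $\beta$ a forced linear equation. For a drive of period $T$, the period map $P$ is therefore a diffeomorphism of $\mathbb R^n$ with Jacobian $e^{-\sigma T}$.

**Order.** Let $s_1\ge\dots\ge s_n$ be the singular values of $DP^l(z)$. The point $z$ has *order* $k$ if

$$
\liminf_{l\to\infty}\frac1l\log s_k>0,\qquad \limsup_{l\to\infty}\frac1l\log s_{k+1}<0,\tag{3}
$$

omitting a condition whose index is out of range. Thus $k$ exponents are positive and all others are negative. The neutral drive phase is not counted.

**Dark modes.** We call $h$ *bright* if $g,hg,\dots,h^{N-1}g$ span $\mathbb C^N$. Equivalently, its eigenvalues are simple and every normal mode couples to the cavity. For Eq. (2),

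$$
\det(g,h_\theta g)=g_1g_2(\omega_2-\omega_1)+J\big(g_1^2e^{-i\theta}-g_2^2e^{i\theta}\big).\tag{4}
$$

If $Jg_1g_2\neq0$, the imaginary part vanishes only at $\theta=0,\pi$. Reference [4] uses $g_2=0.9g_1$, $\omega_2-\omega_1=0.03$ and $J=0.08$. At these two phases the determinant is then $g_1^2(0.027\pm0.0152)$, so every phase is bright.

**Response.** The cavity senses the mechanics through the function

$$R_h(t)=g^\dagger\sin(ht)\,g .$$

## 3. Methods

The argument has three layers. We first add a fictitious mechanical force and show that the enlarged system can generate any volume-preserving map. We then replace this force by light, in a way that addresses each flux separately. Finally we construct target maps whose order survives approximation.

### 3.1 Control of the period map

Short optical pulses displace the cavity field. Combined with the free evolution, they generate all quadratic Hamiltonians and a cubic one. When $\kappa\ne\gamma$, the damping also supplies a non-Hamiltonian shear. Together these generate all divergence-free vector fields.

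### 3.2 Addressing by flux

A strong off-resonant tone pushes the resonators and shifts the cavity line by an amount that depends on $R_h$. Different fluxes then respond at different optical frequencies. The push is shaped so that the displacement it causes vanishes at the end of each period.

### 3.3 Control and attractor statements

Convergence of maps means uniform convergence of all derivatives on compact sets. Both statements below are proved in the Supplementary Material.

**Theorem 1 (simultaneous control).** *Let $\kappa\ne\gamma$, and let $h_1,\dots,h_L$ be bright with pairwise different responses. Let $T>T_0=\sum_\Omega\pi/\Omega$, where $\Omega$ runs over the distinct eigenvalues of these matrices. Let $G_1,\dots,G_L$ be smooth diffeomorphisms of $\mathbb R^n$ with Jacobian $e^{-\sigma T}$. Then there is a sequence of $T$-periodic trigonometric polynomials $E$ along which the period map of Eq. (1) with $h=h_j$ converges to $G_j$, for every $j$.*

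**Theorem 2 (robust attractors of every order).** *Let $n\ge4$ and let $B\subset\mathbb R^n$ be a ball. There are a compact solid torus $U\supset B$ and $\delta_0>0$ with the following property. For each $\delta\in(0,\delta_0)$ and $k\in\{0,\dots,n-1\}$, there is a smooth diffeomorphism of $\mathbb R^n$ with Jacobian $\delta$ such that every map sufficiently $C^3$-close to it on $U$ sends $U$ into its interior and has order $k$ at almost every point of $U$.*

## 4. Results

### 4.1 Prescribed hyperchaos order

**Theorem 3.** *Let $\kappa\ne\gamma$, and let $h_1,\dots,h_L$ be bright with pairwise different responses. Choose orders $k_1,\dots,k_L\in\{0,\dots,2N+1\}$ and a ball $B$. For every sufficiently large $T$, there are a $T$-periodic trigonometric polynomial $E$ and a compact set $U\supset B$ such that, for each $j$:*

1. *the period map with $h=h_j$ sends $U$ into its interior;*
2. *Lebesgue almost every point of $U$ has order $k_j$.*

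*Both properties persist under sufficiently small changes of the parameters and the periodic drive. This includes changes that make the mechanical damping rates unequal.*

*Proof.* Take $T>T_0$ with $e^{-\sigma T}<\delta_0$. Theorem 2 gives a target $G_j$ of order $k_j$ and a $C^3$ neighbourhood of it in which both properties hold. Theorem 1 gives one drive whose $L$ period maps lie in these neighbourhoods. Period maps depend continuously in $C^3(U)$ on the parameters and the drive. ∎

### 4.2 Sharpness

**Proposition 4.** *For every periodic drive:*

1. *The order is at most $2N+1$.*
2. *If $h$ is not bright, the order is at most $2N-1$.*
3. *If $\kappa=\gamma$, the order is at most $N+1$.*
4. *Two bright matrices with the same response give systems conjugate by a unitary change of $\beta$.*

*Proof.* (1) The product of the singular values is $e^{-\sigma lT}$, so $s_n$ decays exponentially.

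(2) The orthogonal complement of $\operatorname{span}\{h^ig\}$ decouples and contracts at rate $\gamma/2$. The remaining system has at most $N-1$ resonators, and the argument for part 1 applies to it.

(3) This is Dressler's pairing argument [5]. The matrix $e^{\kappa lT/2}DP^l$ is symplectic, so its singular values come in reciprocal pairs. Hence $s_{N+2}\le e^{-\kappa lT/2}$.

(4) In an orthonormal eigenbasis, $R_h=\sum_i|c_i|^2\sin\Omega_it$, where the $c_i\ne0$ are the components of $g$. The response thus determines the $\Omega_i$ and $|c_i|$. Matching eigenvectors with suitable phases gives a unitary $W$ with $WhW^\dagger=h'$ and $Wg=g$. The map $\beta\mapsto W\beta$ is the conjugacy. ∎

### 4.3 The attainable flux patterns

**Corollary 5.** *Consider Eq. (2) with $\kappa\ne\gamma$ and $Jg_1g_2\ne0$. Assign a nonnegative integer $k(\theta)$ to each of finitely many bright phases, and let $B$ be a ball centred at the origin. The following are equivalent:*

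1. *One periodic drive gives order $k(\theta)$ almost everywhere in $B$, at each of these phases.*
2. *All $k(\theta)\le5$, and $k(\theta)=k(\theta')$ whenever $\cos\theta=\cos\theta'$.*

*The drive can be chosen so that each order persists on an open interval of phases.*

*Proof.* Since $h_{-\theta}=h_\theta^{\mathsf T}$ and $g$ is real, the phases $\pm\theta$ have the same response. Conversely,

$$R_{h_\theta}'(0)=\omega_1g_1^2+\omega_2g_2^2+2Jg_1g_2\cos\theta ,$$

so different values of $\cos\theta$ give different responses. The conjugacy of Proposition 4 preserves $B$ and volume. That proposition therefore gives necessity. For sufficiency, apply Theorem 3 to one phase for each value of $\cos\theta$, and use the conjugacy for the others. ∎

For example, with the device parameters of Ref. [4], one drive gives the orders $0,1,2,3,4,5$ at $\theta=0,\pi/5,\dots,\pi$. Since $U$ is common to all six phases, the flux can be switched at the end of a period without preparing the state again.

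## 5. Discussion

### 5.1 Relation to prior work

The model and the question of flux-controlled order come from Refs. [2–4]. We use none of their numerical results. Proposition 4 also proves the symmetry $\theta\to-\theta$, which Ref. [4] left undecided.

The control argument uses the saturation method of Jurdjevic and Kupka [6] and Andersén's decomposition into shears [7]. The closest results known to us treat undamped mechanical Hamiltonians [8] and divergence-free flows on tori [9]. Reference [8] also uses a periodic flow to reverse a kinetic term. Generating polynomials from quadratic Hamiltonians and one nonlinearity goes back to Ref. [10], and generating $q^2$ by optical pulses appears in Ref. [11]. Our pulse shape is standard input shaping [12]. Obtaining complex dynamics by approximating arbitrary maps is a strategy used by Turaev [13]. What we add is the use of unequal damping to leave the symplectic class, and the simultaneous control of several fluxes by light alone.

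Our target maps combine a solenoid with the delay line of Baier and Klein, who observed maximal hyperchaos numerically in generalized Hénon maps [14]. Using a strongly expanding base to obtain further positive exponents is due to Viana [15]; see also Ref. [16]. The recent theory of Ref. [17] assumes a two-dimensional centre with a bunching condition, which our maps violate. We replace bunching by a count of curve pieces in the spirit of Yomdin and Burguet [18,19].

### 5.2 Limits of the present scope

*(i) The drive is designed.* We make no claim about the particular waveform simulated in Ref. [4]. Any other parameter that changes $R_h$ could serve as the selector in place of the flux.

*(ii) Resources are not estimated.* We give no numerical bound on the period, the amplitude, the number of drive tones or the width of the flux intervals.

*(iii) The statement concerns signs of growth rates.* We do not prove that the limits in Eq. (3) exist or that there is a unique physical measure. Other attractors may exist outside $U$.

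*(iv) The model is classical.* Noise and quantum corrections are not included.

### 5.3 Bridge to experiment

Equation (1) has the familiar invariance $(\alpha,\beta,E,g)\mapsto(\lambda\alpha,\lambda\beta,\lambda E,g/\lambda)$ [20]. At the mean-field level, the factor $2542$ in coupling that Ref. [4] identifies as a gap can therefore be exchanged for the same factor in drive amplitude. Theorem 3 also covers the silicon damping rates quoted there. Whether the required drive is compatible with a real device remains open.

## 6. Conclusions

The maximal hyperchaos order of the periodically driven two-resonator model is five. On any finite set of bright phases, the only further restriction on the order is symmetry under flux reversal. For $N$ resonators the maximum is $2N+1$.

**Outlook.** The next steps are to find drives with few tones that reach order five, to construct physical measures for these attractors, and to determine their tolerance to noise.

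---

# Supplementary Material

## S1. Overview and reading guide

Sections S2 and S3 prove Theorem 1. Sections S4 and S5 prove Theorem 2 and can be read independently. Auxiliary notation is local to each part.

We use the following standard averaging fact [21].

**(Av)** Consider fields $\sum_ic_i^{(\nu)}(t)Y_i(z)$ with finitely many fixed smooth $Y_i$ and uniformly bounded measurable coefficients. Suppose that $\int_0^tc_i^{(\nu)}\to\int_0^tc_i$ for all $t\in[0,T]$, and that the limiting flow exists on $[0,T]$. Then the time-$T$ maps converge.

Let $\Sigma(h;e,v)$ denote the auxiliary system

$$
\dot\alpha=(i\Delta-\kappa/2+iq)\alpha+e(t),\qquad
\dot\beta=-(ih+\gamma/2)\beta+ig\big(|\alpha|^2+v(t)\big),
$$

with controls $e\in\mathbb C$ and $v\in\mathbb R$. Equation (1) is $\Sigma(h;E,0)$.

## S2. Small-time control of the auxiliary system

**Lemma 6.** *Let $h$ be bright and $\kappa\ne\gamma$. Every diffeomorphism of $\mathbb R^n$ with Jacobian one is a limit of flow maps of $\Sigma$, with piecewise constant controls and durations tending to zero.*

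*Proof.* Write $\alpha=(x+iy)/\sqrt2$ with $\{x,y\}=1$, and let $X_F$ be the Hamiltonian field of $F$. The drift is $X_H+\Gamma$, where

$$H=-\Delta|\alpha|^2+H_m-|\alpha|^2q,\qquad H_m=\beta^\dagger h\beta .$$

The linear field $\Gamma$ multiplies $\alpha$ by $-\kappa/2$ and $\beta$ by $-\gamma/2$. It is invariant under linear maps that do not mix optical and mechanical variables.

Let $\mathcal R$ be the closure of the set of pairs (flow map, duration). It is a semigroup. Let $\mathcal C$ consist of the pairs $(V,c)$ for which some family $(\Phi_\epsilon,\tau_\epsilon)\in\mathcal R$ satisfies

$$(\Phi_\epsilon-\mathrm{id})/\epsilon\to V,\qquad \tau_\epsilon/\epsilon\to c\qquad(\epsilon\downarrow0).$$

Put $\mathcal L=\{V:(\pm V,0)\in\mathcal C\}$. For a function $F$, write $F\in\mathcal L$ if $X_F\in\mathcal L$. We use four rules.

- **(R1)** $\mathcal C$ is a closed convex cone, by composition and a diagonal argument. Hence $\mathcal L$ is a closed linear space. We have $(X_H+\Gamma,1)\in\mathcal C$, and large constant controls give $x,y,q\in\mathcal L$.
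- **(R2)** If $(V,0)\in\mathcal C$ and $V$ is complete, then $(e^{tV},0)\in\mathcal R$ for $t\ge0$, since $(\Phi_{t/l})^l\to e^{tV}$. If this flow is periodic, then $V\in\mathcal L$.
- **(R3)** Conjugation by the flow of a complete $V\in\mathcal L$ preserves $\mathcal C$ and $\mathcal L$. Differentiating gives $[V,\mathcal L]\subset\mathcal L$.
- **(R4)** Suppose such a conjugation, for time $s$, turns $(W,1)\in\mathcal C$ into $(W+sW_1+s^2W_2,1)$ with $W_2\in\mathcal L$. Then $W_1\in\mathcal L$: subtract $s^2W_2$, divide by $|s|$, and let $s\to\pm\infty$.

*Step 1: pulses.* Translate $x$ by $s$ in the drift. The $s^2$ term is a multiple of $X_q$. The $s$ term is $\pm X_{xq}$ plus a constant optical field. By (R4), $xq\in\mathcal L$, and likewise $yq\in\mathcal L$. Hence $q^2=\{xq,yq\}\in\mathcal L$.

*Step 2: one mechanical plane.* Positivity of $h$ gives $\{q,\{q,H_m\}\}>0$. Let $p$ be the multiple of $\{q,H_m\}$ with $\{q,p\}=1$. Let $\mathcal M$ be the space of mechanical linear functions that Poisson-commute with $q$ and $p$. Since $\{q,H_m\}\propto p$,

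$$H_m=c_1q^2+c_2p^2+q\ell_0+H_\perp,$$

where $c_2>0$, $\ell_0\in\mathcal M$, and $H_\perp$ is quadratic in $\mathcal M$.

The flow of $q^2$ gives $p\mapsto p+sq$, so (R4) yields $qp\in\mathcal L$. We may therefore substitute $(q,p)\mapsto(\lambda q,p/\lambda)$ in the drift, for any $\lambda>0$. Multiplying by $\lambda^2$ and letting $\lambda\to0$ gives $(X_{p^2},0)\in\mathcal C$. The flow of $p^2+q^2$ is periodic, so $p^2+q^2$ and $p^2$ lie in $\mathcal L$.

Next subtract $c_1\lambda^2q^2$ from the substituted drift, divide by $\lambda$, and let $\lambda\to\infty$. This gives the field of $q(\ell_0-|\alpha|^2)$ at zero time cost. Rotating $(q,p)$ by $\pi$ reverses its sign. Thus $q(\ell_0-|\alpha|^2)\in\mathcal L$.

*Step 3: all quadratic Hamiltonians.* Suppose a linear function $\ell$ commutes with $q,p$ and $q\ell\in\mathcal L$. Rotation gives $p\ell\in\mathcal L$, and then

$$\ell^2=\{q\ell,p\ell\}\in\mathcal L.\tag{S1}$$

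In particular $x^2,y^2,xy\in\mathcal L$. Optical squeezing now shows that $q\ell_0-\frac12\lambda^2qx^2-\frac12\lambda^{-2}qy^2\in\mathcal L$ for all $\lambda>0$. Hence $q\ell_0,qx^2,qy^2\in\mathcal L$, and $(X_{H_\perp}+\Gamma,1)\in\mathcal C$.

Let $\mathcal M_0=\{\ell\in\mathcal M:q\ell\in\mathcal L\}$, which contains $\ell_0$. For $\ell\in\mathcal M_0$, the flow of $q\ell$ turns $H_\perp$ into

$$H_\perp\pm sq\{\ell,H_\perp\}+\text{const}\cdot s^2q^2 .$$

By (R4), $\{\ell,H_\perp\}\in\mathcal M_0$. Thus $\operatorname{span}(q,p)\oplus\mathcal M_0$ is invariant under $\{\cdot,H_m\}$ and contains every function $q(e^{-iht}\beta)$.

These functions span all mechanical linear functions. Indeed, the frequencies $\pm\Omega_i$ are distinct and $g$ overlaps every eigenvector, so they vanish together only at $\beta=0$. Hence $\mathcal M_0=\mathcal M$. By Eq. (S1), every quadratic Hamiltonian lies in $\mathcal L$, and $(\Gamma,1)\in\mathcal C$.

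*Step 4: unequal damping.* Extend $(x,y,q,p)$ to canonical coordinates. Then $X_{xq}=-(Z_1+Z_2)$, with $Z_1=q\partial_y$ and $Z_2=x\partial_p$. As matrices, $Z_iZ_j=Z_i\Gamma Z_j=0$. Conjugating $\Gamma$ by this flow gives

$$\Gamma\pm\tfrac s2(\kappa-\gamma)(Z_1-Z_2).$$

Since $\kappa\ne\gamma$, (R4) gives $Z_1-Z_2\in\mathcal L$, and hence $Z_1=-qX_x\in\mathcal L$.

The symplectic group is transitive on independent commuting pairs of linear functions. Thus $\ell X_{\ell'}\in\mathcal L$ whenever $\{\ell,\ell'\}=0$; for dependent pairs this field is Hamiltonian. These fields are all the linear shears, and their flows generate $SL(n,\mathbb R)$.

*Step 5: all divergence-free fields.* Rescale $(y,p)\mapsto(\lambda y,p/\lambda)$ in $X_{qx^2}=-2qx\partial_y-x^2\partial_p$. This separates the two terms, so $x^2\partial_p\in\mathcal L$. Conjugation by $SL(n,\mathbb R)$ and polarization give $z_1z_2\partial_3\in\mathcal L$. Since

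$$[z_1^k\partial_2,\;z_1z_2\partial_3]=z_1^{k+1}\partial_3,$$

induction and conjugation give every shear $\ell(z)^k\,\mathbf v$ with $\ell(\mathbf v)=0$ and $k\ge0$.

By the Poincaré lemma, a divergence-free field is a sum of fields $(\partial_jF)\partial_i-(\partial_iF)\partial_j$. Approximate each $F$ by a polynomial, and write that polynomial as a linear combination of powers of linear functions. Each power contributes a shear. Hence $\mathcal L$ contains every smooth divergence-free field.

*Step 6: diffeomorphisms.* Let $\Phi$ have Jacobian one. The maps $(\Phi(tz)-\Phi(0))/t+t\Phi(0)$ join $D\Phi(0)\in SL(n,\mathbb R)$ to $\Phi$. They are generated by a time-dependent divergence-free field. Cut off its potentials $F$ outside a ball containing the trajectories of a given compact set, and approximate it by fields that are piecewise constant in time. Rule (R2) then gives $(\Phi,0)\in\mathcal R$. ∎

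## S3. Proof of Theorem 1

**Lemma 7 (a detuned tone acts as a force).** *Let $e,v$ be bounded, and let $\rho$ be real and Lipschitz with $\rho(0)=\rho(T)=0$. As $\nu\to\infty$, the time-$T$ map of $\Sigma\big(h;e+\frac{d}{dt}(\rho e^{i\nu t}),v\big)$ converges to that of $\Sigma(h;e,v+\rho^2)$, for every $h$.*

*Proof.* Substitute $\alpha=\tilde\alpha+\rho e^{i\nu t}$, which is the identity at both endpoints. The equations become those of $\Sigma(h;e,v+\rho^2)$, plus terms with coefficients $\rho\cos\nu t$ and $\rho\sin\nu t$. Apply (Av). ∎

**A force that leaves no displacement.** Choose $\tau>0$ smaller than $T-T_0$ and than every $\pi/\Omega$. Let $w_0(t)=\sin^2(\pi t/\tau)$ on $[0,\tau]$, and zero elsewhere. Starting from $w_0$, apply once for each $\Omega$ the operation

$$w(t)\longmapsto w(t)+e^{-\gamma\pi/(2\Omega)}\,w(t-\pi/\Omega).$$

The resulting $w$ is nonnegative, is supported in $[0,T)$, and equals $w_0$ on $[0,\tau]$. It is a sum of squares of Lipschitz functions, so $\sqrt w$ is Lipschitz. The operation for $\Omega$ makes $\int e^{(i\Omega+\gamma/2)t}w\,dt$ vanish, and the others preserve this. Consequently, the solutions of

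$$\dot\xi_j=-(ih_j+\gamma/2)\xi_j+igw,\qquad\xi_j(0)=0,$$

all satisfy $\xi_j(T)=0$.

The corresponding cavity shifts are

$$\chi_j(t)=q(\xi_j(t))=2\int_0^te^{-\gamma(t-t')/2}R_{h_j}(t-t')\,w(t')\,dt' .$$

On $[0,\tau]$, each difference $\chi_i-\chi_j$ with $i\ne j$ is a convolution of two nonzero analytic functions. It is analytic, and their lowest Taylor terms show that it is not identically zero. So there is a closed interval $I\subset(0,\tau)$ on which no two $\chi_j$ meet. Put $\phi_j(t)=\int_0^t\chi_j$.

**Construction of the drive.** Fix open neighbourhoods $\mathcal O_j$ of the $G_j$. Each step below keeps the $j$th time-$T$ map in $\mathcal O_j$, and its parameters are fixed before the next step.

*Step 1.* Choose $t_*$ in the interior of $I$, and let $\Psi_j^t$ be the undriven flow. The map $\Psi_j^{t_*-T}\circ G_j\circ\Psi_j^{-t_*}$ has Jacobian one. By Lemma 6 and (Av), there are smooth controls $e_j,v_j$, supported in the interior of $I$, for which the time-$T$ map of $\Sigma(h_j;e_j,v_j)$ lies in $\mathcal O_j$.

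*Step 2.* Choose a smooth $M\ge0$, supported in the interior of $I$, with $M^2>|v_j|$ on the support of each $v_j$. Apply Lemma 7 with the smooth function $\rho=\sqrt{M^2+v_j}$. This replaces $(e_j,v_j)$ by $(\tilde e_j,-M^2)$, with $\tilde e_j$ smooth and supported in $I$. The force is now the same for all $j$.

*Step 3.* For large $f$, use the common controls

$$e=\sum_{k=1}^L\tilde e_k\,e^{if\phi_k},\qquad v=fw-M^2 .$$

In system $j$, substitute $\alpha=e^{if\phi_j}\tilde\alpha$ and $\beta=f\xi_j+\tilde\beta$. The result is exactly

$$\Sigma\Big(h_j;\ \tilde e_j+\sum_{k\ne j}\tilde e_k\,e^{if(\phi_k-\phi_j)},\ -M^2\Big).$$

The phases in the sum have no stationary point in $I$. By (Av), their effect vanishes as $f\to\infty$.

The substitution is the identity at $t=0$ and an optical rotation by $f\phi_j(T)$ at $t=T$. By Dirichlet's approximation theorem, all these rotations tend to the identity along some sequence $f\to\infty$. Fix a large $f$ in this sequence, with $fw>M^2$ on $I$.

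*Step 4.* The function $\sqrt{fw-M^2}$ is Lipschitz and vanishes at $0$ and $T$. Lemma 7 replaces the common controls by $(E,0)$, with $E$ bounded. Finally replace $E$ by its Fejér means. These are uniformly bounded $T$-periodic trigonometric polynomials converging to $E$ in $L^1$, so (Av) applies. ∎

## S4. Robust attractors on a solid torus

Let $\mathcal S=(\mathbb R/2\pi\mathbb Z)\times[-3,3]^{n-1}$, with coordinates $(u,w)$. Fix $1\le m\le n-2$, and write $w=(x_1,\dots,x_m,y,\hat y)$ with $\hat y\in\mathbb R^{n-2-m}$. Define

$$
F(u,w)=\Big(d\cdot u,\ -\tfrac12x_2,\dots,-\tfrac12x_m,\ r\cos\psi,\ r\sin\psi,\ \hat\varepsilon\hat y\Big),\tag{S2}
$$

where

$$r=\sqrt{4+x_1},\qquad\psi=u+Kx_1+\varepsilon y,\qquad\varepsilon=b/d .$$

Here $d$ is a large even integer, $K\ge2$ and $0<b\le1$. The map sends $\mathcal S$ into its interior. Since $r'=1/(2r)$, its Jacobian is the constant $b\,2^{-m}\hat\varepsilon^{\,n-2-m}$.

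For $\hat\varepsilon>0$ it is injective. The image determines $x$, $\hat y$, and the angles $d\cdot u$ and $u+\varepsilon y$. Two preimages therefore have $\varepsilon(y-\tilde y)\in(2\pi/d)\mathbb Z$. Since $\varepsilon|y-\tilde y|\le6/d$, they coincide.

**Proposition 8.** *There is $K=K(m)$ such that the following holds for each $b\in(0,1]$ and all large $d$. Every map $G$ sufficiently $C^3$-close to $F_0=F|_{\hat\varepsilon=0}$ has order $m+1$ at almost every point of $\mathcal S$.*

*Proof.* We choose $K$ first, then $d$, and last the distance from $F_0$. Constants $C$ may depend on $n,K,b$, but not on $d$. An error $o(1)$ can be made arbitrarily small, with $d$ fixed, by taking $G$ close to $F_0$.

*Step 1: reduction to a vector recursion.* An *admissible curve* is a graph $w(u)$ over an interval of length at most one, with

$$|w'|,\ |w''|,\ |w'''|\le d^{-1/2}.$$

It carries a field of $(m+1)$-planes in $w$-space. These are graphs of linear maps $S(u)$ from $(x,y)$-space to $\hat y$-space, with $\|S\|_{C^2}\le1$.

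The image curve is a graph $w^+$ over $u^+=d\cdot u+o(1)$, with the error measured in $C^3$. The first three derivatives of $w^+$ are at most $C/d+o(1)\le d^{-1/2}$.

Identify the quotient by the tangent line with $w$-space. On these quotients $DG$ induces

$$\partial_wG_w-(w^+)'\,\partial_wG_u=\operatorname{diag}(Y,0)+o(1)\quad\text{in }C^2,$$

where $Y$ is the invertible $(x,y)$ block of $DF$. The planes are therefore sent to graphs with $\|S^+\|_{C^2}=o(1)$. In $(x,y)$ coordinates, the map between them is $Y+o(1)$ in $C^2$. Thus every part of the image over an interval of length at most one is admissible.

Represent an $m$-vector in such a plane by its Hodge dual $\nu\in\mathbb R^{m+1}$, which evolves by the cofactor matrix. At iterate $l$, set

$$\mu=2^{(m-1)l}(\varepsilon\nu_1,\dots,\varepsilon\nu_m,\nu_y).$$

The nontrivial $2\times2$ block of $Y$ is the rotation by $\psi$ times $\left(\begin{smallmatrix}r'&0\\Kr&\varepsilon r\end{smallmatrix}\right)$. Taking cofactors gives $\mu^+=(A+o(1))\mu$, where

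$$
A\mu=\big(-\varepsilon\mu_2,\dots,-\varepsilon\mu_m,\ \varepsilon|\zeta|\cos(\psi+\varphi),\ |\zeta|\sin(\psi+\varphi)\big),\tag{S3}
$$

$$
\zeta=\big(r(\mu_1-K\mu_y),\ r'\mu_y\big)=|\zeta|(\cos\varphi,\sin\varphi).
$$

Along admissible curves, $\|A\|_{C^2}\le C$ and $\|A^{-1}\|\le Cd$.

*Step 2: an adapted norm.* Put

$$\Pi(\mu)=2K\,|(\mu_1-K\mu_y,\ \mu_y)|,\qquad\|\mu\|=\max\big(\Pi(\mu),|\mu_2|,\dots,|\mu_m|\big).$$

Since $r$ and $r'$ lie in $[1/6,3]$,

$$|\mu_1|\le\Pi(\mu),\qquad \Pi(\mu)/(12K)\le|\zeta|\le\Pi(\mu).\tag{S4}$$

Fix $C_1\ge1$, independent of $d$, such that $\|\mu\|\le C_1d\,\|\mu^+\|$ always holds.

We claim that **among any $m$ consecutive iterates, one satisfies $\Pi(\mu)\ge\|\mu\|/2$.** Consider first the exact recursion, and suppose $\|\mu\|=|\mu_i|$ with $i\ge2$. The first $m$ entries of $A\mu$ have modulus at most $\varepsilon\|\mu\|$, with equality in entry $i-1$. So $\|A\mu\|$ is attained by $\Pi$ or by entry $i-1$. By Eq. (S4), it is attained by $\Pi$ if $i=2$. Thus $\Pi$ attains the norm within $m-1$ steps. Compactness gives the claim, with the factor $1/2$, for the perturbed recursion.

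*Step 3: subdivision.* Set $\eta=1/(144K)$. A *piece* is an admissible curve over an interval $I$, carrying a nonvanishing field $\mu$ with

$$|I|\sup\|\mu'\|+|I|^2\sup\|\mu''\|\le\eta\inf\|\mu\|.\tag{S5}$$

We show that $I$ can be cut into at most $C\sqrt d\log d$ intervals on which $v(u)=\mu^+(u^+(u))$ satisfies Eq. (S5) with $\eta/2$.

Rescale so that $I=[0,1]$ and $\inf\|\mu\|=1$. In the Euclidean norm,

$$|v|,\ |v'|,\ |v''|\le C,\qquad |v|\ge1/(Cd).$$

On an interval of length at most $d^{-1/2}$, the derivative $v'$ differs from a constant vector $v_1$ by at most $C_2d^{-1/2}$. If $|v_1|\le2C_2d^{-1/2}$, then $\int|v'|/|v|\le C$ there. Otherwise the component $a$ of $v$ along $v_1$ is monotone and $|v'|\le3a'$. In that case

$$\int\frac{|v'|}{|v|}\le C\int\frac{a'}{|a|+1/d}\le C\log d .$$

Summing gives

$$\int_0^1\Big(\frac{|v'|}{|v|}+\sqrt d\Big)\le C\sqrt d\log d .$$

Cut $[0,1]$ into intervals $I_1$ on which this integral equals a small constant $\eta_1$, with one smaller remainder. On each, $|v|$ varies by a factor at most $e^{\eta_1}$, and

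$$|I_1|^2\sup|v''|\le C\eta_1^2\inf|v|,$$

$$|I_1|\sup|v'|\le\int_{I_1}|v'|+|I_1|^2\sup|v''|\le C\eta_1\inf|v| .$$

A sufficiently small $\eta_1$, independent of $d$, gives the required subdivision.

Cut each image $u^+(I_1)$ into unit intervals and at most one shorter remainder. Call these the *children* of $I$. Condition (S5) passes to subintervals and is invariant under affine reparametrization. Since $u^+$ is affine up to $o(1)$, the children are pieces. There are at most $2d$ unit children and at most $C\sqrt d\log d$ short ones.

*Step 4: growth on regular pieces.* Call a piece *regular* if it has unit length and $\Pi(\mu)\ge\|\mu\|/2$ somewhere on it. By Eq. (S5), $\Pi(\mu)\ge\|\mu\|/3$ throughout such a piece. Hence

$$|\zeta|\ge\frac{\|\mu\|}{36K},\qquad|\zeta'|\le(\eta+Cd^{-1/2})\|\mu\| .$$

Also $\psi'=1+O(d^{-1/2})$. For large $d$, the angle $\vartheta=\psi+\varphi$ therefore satisfies $1/2\le\vartheta'\le3/2$.

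Wherever $|\sin\vartheta|\ge d^{-1/2}$, Eq. (S3) gives

$$\|\mu^+\|=\Pi(\mu^+)\ge\Big(\frac K{18}|\sin\vartheta|-\frac Cd\Big)\|\mu\|\ge\frac K{20}|\sin\vartheta|\,\|\mu\|.\tag{S6}$$

The first equality holds because the first $m$ entries of $\mu^+$ are only $O(1/d)\|\mu\|$.

Call a child *exceptional* if it is short, or if its parent is regular and its preimage meets $\{|\sin\vartheta|<d^{-1/2}\}$. That set is an interval of length at most $Cd^{-1/2}$. So each piece has at most $C\sqrt d\log d$ exceptional children. By Eq. (S6), a nonexceptional child of a regular piece is regular.

Start with a unit segment $I_0$ on which $w$ is constant, $S=0$ and $\mu^{(0)}=(0,\dots,0,1)$. It is regular. In any line of descendants $I_0,I_1,\dots$, **if $I_l$ is not regular, then one of $I_{l-m+1},\dots,I_l$ is exceptional** (only positive indices count). For $l<m$ this follows from the regularity of $I_0$. For $l\ge m$, suppose none is exceptional. Then all have unit length, one is regular by Step 2, and so are all after it.

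*Step 5: an almost-everywhere bound.* Let $s=1/(4(m+1))$. Give each passage from parent to child a weight:

| Passage | Weight |
|---|---|
| Exceptional child | $(C_1Kd)^{1/4}$ |
| Nonexceptional child of a regular parent | $\sup(\Vert\mu\Vert/\Vert\mu^+\Vert)^s$ over the child's preimage |
| Nonexceptional child of a nonregular parent | $K^{-s}$ |

By Step 4, each passage of the third kind can be charged to a preceding exceptional passage, with at most $m$ charged to each. For $j\le m$,

$$(C_1d)^{s(j+1)}\le(C_1Kd)^{1/4}K^{-sj}.$$

The product of the weights along a line of descendants therefore bounds $(\|\mu^{(0)}\|/\|\mu^{(l)}\|)^s$.

Now sum the weights over the children of one piece. The first kind contributes at most $Cd^{3/4}\log d$, and the third at most $2dK^{-s}$. For the second kind, each preimage has length at least $1/(2d)$, and the ratio of norms varies on it by a factor at most two. By Eq. (S6) and $s\le1/8$, this contribution is at most

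$$4d\int_I\Big(\frac{20}{K|\sin\vartheta|}\Big)^s\mathrm du\le8d\Big(\frac{20}K\Big)^s\frac\pi{1-s}\le43\,dK^{-s}.$$

For large $d$, the total is at most $50\,dK^{-s}$.

A piece of generation $l$ has a preimage of length at most $(2/d)^l$ in $I_0$. Hence

$$\int_{I_0}\Big(\frac{\|\mu^{(0)}\|}{\|\mu^{(l)}\|}\Big)^s\mathrm du\le(100K^{-s})^l .$$

Markov's inequality and the Borel–Cantelli lemma give

$$\liminf_{l\to\infty}\frac1l\log\|\mu^{(l)}\|\ge\log K-\frac{\log100}s\tag{S7}$$

almost everywhere on $I_0$. By Fubini's theorem, this holds almost everywhere in $\mathcal S$.

*Step 6: counting exponents.* Wedge the transported $m$-vector with the tangent to the curve. This gives

$$\|\Lambda^{m+1}DG^l\|\ge C^{-1}(d/2)^l\,2^{(1-m)l}\,\|\mu^{(l)}\| .$$

For an upper bound on $m$-volumes, use the coordinates $x_i/K^{(i-1)/m}$ and $y/K^{(m-1)/m}$. In them, $DG$ has norm at most $2d$, and its restriction to $w$-space has norm at most $5K^{1/m}$. The latter bounds the second singular value. Thus

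$$\|\Lambda^mDG^l\|\le C\big(2d\,(5K^{1/m})^{m-1}\big)^l .$$

The ratio of these two exterior norms is $s_{m+1}$. By Eq. (S7), almost everywhere

$$\liminf_{l\to\infty}\frac1l\log s_{m+1}\ge\frac1m\log K-c_m,$$

where $c_m$ depends only on $m$. Choose $K$ so that the right side is positive.

Finally, $\|\Lambda^{m+2}DF_0\|=b\,2^{-m}\le1/2$, so $\|\Lambda^{m+2}DG\|\le3/4$. Hence $(s_{m+2})^{m+2}\le(3/4)^l$ at every point. This proves Eq. (3) with $k=m+1$. ∎

## S5. Proof of Theorem 2

Embed $\mathcal S$ in $\mathbb R^n$ by

$$\iota(u,w)=\big(\sqrt{4+w_1}\cos u,\ -\sqrt{4+w_1}\sin u,\ w_2,\dots,w_{n-1}\big),$$

followed by a dilation and translation so that $U=\iota(\mathcal S)$ contains $B$. The Jacobian of $\iota$ is a positive constant, and $\mathbb R^n\setminus U$ is connected.

**Choice of maps.** Let $\delta$ be small.

- For $k=0$, take the contraction by $\delta^{1/n}$ about an interior point of $U$. It is already defined on $\mathbb R^n$ and has the required properties.
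- For $k=1$, take the Smale–Williams solenoid $F(u,w)=(3u,(\cos u,\sin u,0,\dots,0)+\varepsilon w)$ with $3\varepsilon^{n-1}=\delta$. It is an embedding. Nearby maps $G$ preserve the cone $|\dot w|\le|\dot u|$, at least double $|\dot u|$ in it, and satisfy $\|\Lambda^2DG\|\le1/2$. They have order one everywhere.
- For $2\le k\le n-2$, use Proposition 8 with $m=k-1$ and $b=1$. Choose $\hat\varepsilon$ so that the Jacobian is $\delta$. For small $\delta$, the map $F$ lies in the neighbourhood given by that proposition.
- For $k=n-1$, use Proposition 8 with $m=n-2$, $b=2^m\delta$ and $d$ large.

For $k\ge1$, it remains to extend $\iota F\iota^{-1}$ to $\mathbb R^n$ with Jacobian $\delta$. The maps $F$ and $\iota$ are embeddings of a neighbourhood of $\mathcal S$.

**Smooth extension.** For $n\ge4$, any two embedded circles in $\mathbb R^n$ are isotopic. Tubular neighbourhoods are unique up to isotopy and framing [22], and $\pi_1(SO(n-1))\to\pi_1(SO(n))$ is an isomorphism. An orientation-preserving embedding of $\mathcal S$ is therefore determined up to isotopy by the class of its derivative along the core circle in $\pi_1(GL^+(n))=\mathbb Z/2$.

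This class is $1$ for $\iota$. For $\iota\circ F$, it is the degree of $F$ in $u$ plus the class of $DF$. That sum is $3+0$ for the solenoid. For Eq. (S2) it is $d+1$, because $DF$ contains one full rotation. Both are odd. By the isotopy extension theorem [22], there is a compactly supported diffeomorphism $H$ of $\mathbb R^n$ with

$$H\circ\iota=\delta^{-1/n}\,\iota\circ F\quad\text{near }\mathcal S .$$

**Constant Jacobian.** The form $H^*\mathrm{vol}-\mathrm{vol}$ has compact support in $\mathbb R^n\setminus U$ and integral zero. By Moser's theorem [23], two volume forms on a connected manifold whose difference has these properties are related by a compactly supported diffeomorphism. This gives $H_1$, supported outside $U$, such that $H\circ H_1$ preserves volume.

The diffeomorphism $\delta^{1/n}H\circ H_1$ has Jacobian $\delta$ and equals $\iota F\iota^{-1}$ on $U$. Conjugation by $\iota$ preserves orders, null sets and $C^3$ neighbourhoods. ∎
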